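\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}
\begin{document}

\begin{center}
\large\textbf{Quasinormal modes and shadow of black holes with a deficit solid angle and quintessence-like matter: the correspondence with an explicit error bound}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract:} We prove a finite-multipole form of the correspondence between scalar quasinormal modes and the shadow for black holes with a deficit solid angle and quintessence-like matter. Let $R_{sh}$ be the shadow radius, $\lambda$ the Lyapunov exponent of the photon sphere, and $K=\sqrt{L(L+1)}/(\lambda R_{sh})$. For every multipole number $L\ge15$, exactly one quasinormal frequency lies within $3\lambda/(2K^2)$ of $\lambda(\sqrt{K^2+b}-i/2)$, where $b$ is given in closed form. The same threshold and constant hold for every deficit angle, every nonextremal density and every state parameter $-1\le\omega_0<-1/3$. As a result, this frequency fixes the shadow radius to within $0.15\%$. We also show that its eikonal series is asymptotic to all orders, uniformly in the parameters.

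\section{Introduction}

A perturbed black hole rings at a discrete set of complex frequencies, its quasinormal modes (QNMs). They depend only on the geometry and the perturbing field, which makes them a basic tool in gravitational wave astronomy \cite{KZ}. They are usually computed by continued fractions \cite{Le} or by the WKB method \cite{WKB}. At large multipole number they are governed by the frequency and the Lyapunov exponent of the unstable photon orbit \cite{Ca}.

The same orbit determines the shadow. This links the real part of a QNM to the shadow radius \cite{Sh}. Yu, Chen and Gao \cite{YCG} tested the link for a black hole with a deficit solid angle \cite{BV} and quintessence-like matter \cite{Ki}. For twelve parameter sets they compared the shadow formula with the sixth order WKB approximation, and found that the agreement improves with $L$.

Three kinds of stronger results are known. Formal corrections in powers of $1/L$ were derived by Dolan and Ottewill \cite{DO} and by Konoplya and Zhidenko \cite{KZ2}, and have reached eighteenth order for the Schwarzschild metric \cite{Gh}. These series come without remainder bounds. Rigorous asymptotics for Schwarzschild(--de Sitter) black holes, including overtones, are due to S\'a Barreto and Zworski \cite{SZ}, Iantchenko \cite{Ia}, and Hitrik and Zworski \cite{HZ}. They hold for a fixed black hole and for $L$ above an unspecified threshold, with unspecified constants. Finally, Batic, Dutykh and Schmidt \cite{BDS} have enclosed nine individual Schwarzschild frequencies with $L\le2$ by validated computation.

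In this paper we give an explicit enclosure that holds for infinitely many $L$ and for the whole family of \cite{YCG}. To our knowledge no such bound was known, even in the Schwarzschild--de Sitter case. It stays valid when the cosmological horizon recedes to infinity and when the two horizons merge. Our approximate solution follows the ansatz of \cite{DO}. We control its error by invariant discs for the Riccati equation, an idea developed by Finster and Smoller \cite{FS}, along progressive complex paths in the sense of Olver \cite{Ol}. The main new step is to construct paths that work for all parameters.

Section 2 describes the metric and its photon sphere. Section 3 states and proves the bound and draws its consequences. Section 4 concludes.

\section{Photon sphere of the black hole}

\subsection{The metric and its horizons}

The metric is $ds^2=-f\,dt^2+dr^2/f+r^2d\Omega^2$, with
\begin{equation}
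f=a-\frac{2M}{r}-\gamma r^q,\qquad a=1-\varepsilon^2,\quad q=-3\omega_0-1,\quad \gamma=\frac{\rho_0}{1+q}.
\end{equation}
Here $\varepsilon^2\in[0,1)$ is the deficit parameter and $\rho_0>0$ is the density. We take $M>0$ and $-1\le\omega_0<-1/3$, so $0<q\le2$. We assume that $f$ is positive somewhere. Since $rf$ is strictly concave, there are then exactly two horizons $r_+<r_c$. On the plane cut along the negative axis, put
\[
G(r)=\frac{rf(r)}{(r_c-r)(r-r_+)}.
\]

\noindent{\bf Lemma 1.} {\it There is a probability measure $\mu$ on $(0,\infty)$ such that
\begin{equation}
G(r)=G(1)\exp\Big[(q-1)\int\ln\frac{r+s}{1+s}\,d\mu(s)\Big].\label{G}
\end{equation}
For $\re r>0$ and $\im r\ge0$, we have $-\arg r\le\arg G\le0$ if $q\le1$, and $0\le\arg G\le\arg(r+r_c)$ if $q\ge1$.}

\smallskip\noindent{\it Proof.} $G$ is the divided difference $\gamma[r_+,r_c,r]x^{1+q}$. By the Hermite--Genocchi formula it is a positive multiple of an average of $X^{q-1}$, where $X$ runs over convex combinations of $r_+,r_c,r$. So $G$ has no zeros and $\arg G$ is bounded.

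At $r=-s+i0$, $G$ is a positive multiple of $(as+2M)/(\gamma s^{1+q})+e^{i\pi(q-1)}$. Its argument moves monotonically from $0$ to $\pi(q-1)$ as $s$ grows, so it equals $\pi(q-1)\mu((0,s))$ for some $\mu$. The arguments of the two sides of (\ref{G}) are then bounded harmonic functions with the same boundary values. This proves (\ref{G}), which gives every stated inequality except the last.

For $q>1$, the Leibniz rule gives $G/\gamma=rS(r)+S_1$, where $S=[r_+,r_c,r]x^q$ and $S_1=[r_+,r_c]x^q=r_cS(0)+r_+^{q-1}$. As $S$ is a positive multiple of an average of $X^{q-2}$, we have $|S(r)|\le S(0)$ and $0\le\arg(rS)\le\arg r$. Hence $\arg G\le\arg(1+r/r_c)$. $\square$

\subsection{Photon sphere}

The photon sphere solves $2ar-6M-(2-q)\gamma r^{1+q}=0$. The left side is concave, negative at $r_+$ and positive at $r_c$, so there is one root $r_{ps}$ between the horizons. The shadow radius and the Lyapunov exponent \cite{Ca} are
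\begin{equation}
R_{sh}=\frac{r_{ps}}{\sqrt{f(r_{ps})}},\qquad \lambda=\frac{\sqrt{\mathcal N}}{R_{sh}},\qquad \mathcal N=a-\frac{2-q}{2}\rho_0r_{ps}^q\in(0,1].
\end{equation}
When $\rho_0$ or $\varepsilon^2$ grows, $R_{sh}^{-2}=\max f/r^2$ decreases and $r_{ps}$ does not decrease. So $R_{sh}$ increases and $\lambda$ decreases. Define
\begin{equation}
\tau=\frac{q\rho_0r_{ps}^q}{2\mathcal N}\in(0,1),\qquad \eta^2=\frac{f(r_{ps})}{\mathcal N}=\frac{1-\tau}{3}.
\end{equation}

From now on we use units with $r_{ps}=1$, and set
\[
z=\frac1r,\qquad v=\frac{1-z}{\eta},\qquad u=\frac{R_{sh}^2f}{r^2}.
\]
With $k=2\tau/(1+q)$ and $m=2\eta^2+k$,
\begin{equation}
\frac f{\mathcal N}=\eta^2+m(1-z)-\frac kq(z^{-q}-1).\label{f}
\end{equation}
Expanding in $v$ gives $u=1-v^2N$ and $N=1-cv+\nu(v)$, where
\begin{equation}
c=\frac{2+(2-q)\tau}{3}\eta,\qquad \nu=\frac{\tau(1-q)(2-q)}{12}\sum_{j\ge0}\frac{(q+2)_j}{(5)_j}(\eta v)^{j+2}.
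\end{equation}
Since $\tau=1-3\eta^2$, we have $\eta<0.578$, $\tau\eta\le2/9$, $\tau\eta^2\le1/12$, $\tau\eta^3\le0.0358$ and $c\le0.42$. Also $|1-q|(4-q^2)\le4$. Hence $\nu$ is majorized, coefficient by coefficient, by
\begin{equation}
\hat\nu=0.014v^2+\frac{0.0024v^3}{1-0.578v}.\label{nu}
\end{equation}
For $|v|\le1$ we have $|\nu|\le0.02|v|^2$, and the series also gives $|\nu|\le c|v|$.

Let the horizons be at $v=v_c$ and $v=-v_h$. Then
\begin{equation}
0.852\le v_h\le1\le v_c\le2.101.\label{hor}
\end{equation}
The first three inequalities follow from the bounds on $N$. For the last, let $w=\eta v_c<1$. Taylor's formula for (\ref{f}) and Jensen's inequality give
\[
\eta^2(1+2w)=2\tau\int_0^w\frac{(w-t)\,dt}{(1-t)^{q+2}}\ge\frac{\tau w^2}{(1-w/3)^2}.
\]
Thus $v_c^2-3<\tau v_c^2\le(1+2w)(1-w/3)^2\le343/243$.

We shall also use the factorization
\[
u=\Pi\Phi,\qquad \Pi=(1-v/v_c)(1+v/v_h),\qquad \Phi=zG(r)/G(1).
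\]
By (\ref{G}), $\Phi=z^{2-q}\exp[(q-1)\int\ln\frac{1+sz}{1+s}d\mu]$ and $z\Phi_z/\Phi=1+(1-q)\int d\mu/(1+sz)$. So for $\re r\ge1$,
\begin{equation}
|\Phi|\le1,\qquad |\Phi\Phi_z|\le\begin{cases}2|z|,&q\le1,\\ 1/|z|,&q\ge1.\end{cases}\label{P1}
\end{equation}
If in addition $\im r\ge0$, then
\begin{equation}
-2\arg r\le\arg\Phi\le0,\qquad \im(\Phi_z/\Phi)\ge0,\label{P2}
\end{equation}
and $\arg\Phi\ge-\arg r$ when $q\ge1$. The last inequality in (\ref{P2}) uses $\Phi_z/\Phi=(2-q)/z+(q-1)\int d\mu/(z+1/s)$ and $|z+1/s|\ge|z|$.

\section{The shadow and QNMs}

\subsection{The corrected correspondence}

A massless scalar field $e^{-i\omega t}\psi(r)Y_{Lm}/r$ obeys
\[
\frac{d^2\psi}{dr_*^2}+\Big[\omega^2-f\Big(\frac{L(L+1)}{r^2}+\frac{f'}r\Big)\Big]\psi=0,\qquad dr_*=\frac{dr}f.
\]
For $\re\omega>0$, let $\psi_c$ be the solution equal to $e^{i\omega r_*}$ times a function of $r$ that is holomorphic and nonzero at $r_c$. Define $\psi_h$ likewise at $r_+$, with $e^{-i\omega r_*}$. The QNMs are the zeros of their Wronskian. Put
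\begin{equation}
\begin{gathered}
K=\frac{\sqrt{L(L+1)}}{\lambda R_{sh}},\\
b=\frac{1-\tau}3\Big[2-\frac{11}{144}\big(2+(2-q)\tau\big)^2+\frac{\tau(1-q)(2-q)}{16}\Big]-\frac14.
\end{gathered}
\end{equation}
Note that $K>L$ and $-1/4\le b\le17/54$.

\medskip\noindent{\bf Theorem 1.} {\it Let $K\ge15$, which holds in particular for every $L\ge15$. For all parameters allowed in Section 2.1, the disc
\begin{equation}
\Big|\omega-\lambda\Big(\sqrt{K^2+b}-\frac i2\Big)\Big|\le\frac{3\lambda}{2K^2}\label{disc}
\end{equation}
contains exactly one QNM, and this QNM is simple.}

\medskip
For $\omega_0=-1$ and $\varepsilon=0$, the centre of the disc reproduces the formal $1/L$ correction of \cite{DO}.

To prove the theorem, put $\sigma=\omega/\lambda$ and $y=(d\psi/dr_*)/(\lambda\psi)$. Since $d/dr_*=\lambda u\,d/dv$,
\begin{equation}
uy_v+y^2+\sigma^2-uQ=0,\qquad Q=Q_0+Q_1(v),\qquad Q_0=K^2+2\eta^2,\label{ric}
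\end{equation}
where
\begin{equation}
Q_1=-m(1-z)-k(z^{-q}-1)=-(1+q)m(1-z)+q\eta^2(u/z^2-1).\label{Q}
\end{equation}
Here $(1+q)m\le2$. The solution $y_c$ obtained from $\psi_c$ is single valued and meromorphic in $\re r\ge1$, with $y_c(v_c)=i\sigma$. Similarly $y_h$ is meromorphic in $\re v\le0$, with $y_h(-v_h)=-i\sigma$. We shall count the zeros of $y_c(0)-y_h(0)$.

Let $\delta=(\sigma+i/2)^2-K^2-b$. In the disc (\ref{disc}),
\[
|\delta|\le3.01/K,\quad 0.999K\le|\sigma|\le1.002K,\quad -0.034\le\arg\sigma\le0,
\]
$\re\sigma\ge K-0.02$ and $|\im\sigma|\le0.507$. On its boundary, $|\delta|\ge2.99/K$. We will use twice the identity
\begin{equation}
\big(\im(\hat xY)\big)^2=\im\hat x\,\im(\hat xY^2)+(\im Y)^2,\qquad |\hat x|=1.\label{id}
\end{equation}

\subsection{An approximate solution near the photon sphere}

Define $n=\sqrt N$, $p=vn$ and $g=p_v$, so that $u=1-p^2$. Put
\[
B=\frac{1-g}{2p},\qquad C=B_v+B^2,\qquad E=g(g-1)+uC-Q_1=E_0+E_1v+\cdots.
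\]
Expansion gives
\[
E_0=\frac{11}{16}c^2-\frac38\nu''(0)=2\eta^2-\frac14-b,\qquad E_1=C_v(0)+\frac{(2+q)\tau\eta}3.
\]
Our approximate solution is
\[
y_0=i\sigma p+uH,\qquad H=B+h,\qquad h=\frac{iE_1}{2\sigma}.
\]
Substituting it into the left side of (\ref{ric}) gives $u(\delta+\mathcal E)$, where
\begin{equation}
\mathcal E=E-E_0-E_1p+h(2uB+uh-2pg).
\end{equation}

Replacing $N$ by $1-0.42v-\hat\nu$ in these definitions produces majorant series. Their first coefficients and their values at $v=1$, rounded upward, are as follows.
\begin{center}
\begin{tabular}{|c|l|c|}\hline
function & majorant & value at $v=1$\\\hline
$1-n$ & $0.21v+0.0291v^2+\cdots$ & 0.252\\
$1-g$ & $0.42v+0.0872v^2+\cdots$ & 0.568\\
$B$ & $0.21+0.0877v+\cdots$ & 0.379\\
$C$ & $0.132+0.1151v+0.081v^2+\cdots$ & 0.494\\\hline
\end{tabular}
\end{center}
Hence $|E_0|\le0.132$, $|E_1|\le0.412$ and $|h|\le0.207/K$. Also $|H-H(0)|\le0.17|v|$ for $|v|\le1$.

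For $j\ge2$, the coefficient of $v^j$ in $Q_1$ has modulus at most $\frac23(j+1)\tau\eta^j$. We can now majorize the terms of order at least two in each piece of $E-E_1p$.
\begin{center}
\begin{tabular}{|c|cccccc|}\hline
piece & $1-g$ & $(1-g)^2$ & $C$ & $p^2C$ & $Q_1$ & $E_1p$\\\hline
coefficient of $v^2$ & 0.088 & 0.177 & 0.081 & 0.132 & 0.167 & 0.087\\
sum at $v=1$ & 0.148 & 0.322 & 0.247 & 0.711 & 0.472 & 0.104\\\hline
\end{tabular}
\end{center}
The two rows add up to $0.732$ and $2.004$.

We work on two segments: $v=se^{i\pi/6}$ with $0\le s\le1$, and $v=-se^{i\pi/6}$ with $0\le s\le0.85$. Upper and lower signs refer to the first and second segment. Put $v_1=e^{i\pi/6}$ and $v_0=0.85v_1$.

\medskip\noindent{\bf Lemma 2.} {\it On both segments $0.65\le|u|\le1.12$, and $1/|u|\le\kappa:=1.38$ for $s\le0.85$. The function $Z=e^{i\pi/3}n/u$ satisfies $\im Z\ge0.8$ and $|Z|\le1.56$.}

\smallskip\noindent{\it Proof.} Up to an error of modulus $0.02s^4$, $u$ equals $1-s^2e^{i\pi/3}\pm ics^3$. The squared modulus of this expression is $1-s^2+s^4\mp\sqrt3cs^5+c^2s^6$. This gives the bounds on $|u|$ and $|Z|$.

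Apply (\ref{id}) with $Y=n$ and $\hat x$ parallel to $e^{i\pi/3}\bar u$:
\[
|u|^4(\im Z)^2\ge\Big(\frac{\sqrt3}2+s^2\im N\Big)\im(e^{i\pi/3}N).
\]
Up to errors of at most $0.02s^2$, the two factors are $\sqrt3/2\mp cs^3/2$ and $\sqrt3/2\mp cs$. Both are positive and $\re N>0$, so $\im Z>0$. It remains to check
\begin{align*}
0.866-cs-0.02s^2&\ge0.8(1-s^2+1.045s^4-1.31cs^5),&&s\le1,\\
0.866+\tfrac12cs^3-0.02s^2&\ge0.8(1-s^2+1.045s^4+2.09cs^5),&&s\le0.85.
\end{align*}
These are linear in $c$, and they hold at $c=0$ and $c=0.42$. The smallest margin, about $0.004$, occurs in the first one at $c=0.42$, $s\approx0.32$. $\square$

\medskip
It follows that on the segments
\begin{equation}
|\mathcal E|\le\hat{\mathcal E}(s):=0.74s^2+1.27s^3+(0.11+0.9s)/K.\label{E}
\end{equation}
Put $\beta=2\re(e^{i\pi/6}H(0))$, so that $|\beta|\le0.4$. Lemma 2 also gives
\begin{equation}
-2\re\Big(\pm\frac{e^{i\pi/6}y_0}u\Big)\ge2s\im(\sigma Z)-0.34s\mp\beta\ge A_\pm:=1.46Ks\mp\beta.\label{A}
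\end{equation}
Let $j=y_c-y_0$ on the first segment and $j=y_h-y_0$ on the second. Then
\begin{equation}
uj_v+2y_0j+j^2+u(\delta+\mathcal E)=0,\qquad \frac{d|j|}{ds}\ge\Big(A_\pm-\frac{|j|}{|u|}\Big)|j|-|\delta|-\hat{\mathcal E}.\label{j}
\end{equation}

\subsection{From the horizons to the photon sphere}

This subsection proves that
\begin{equation}
|j(\pm v_0)|\le3.5.\label{end}
\end{equation}
Consider a curve that tends to a horizon at which $y=i\sigma$, and let $\hat x$ be the direction of $dv/u$ along it. Let $Y\to\sigma$ at the horizon, and let $\mathcal R$ be the result of substituting $iY$ into the left side of (\ref{ric}). With $d\ell=|dv/u|$, the difference $\zeta=y-iY$ obeys
\[
d|\zeta|/d\ell\ge2\im(\hat xY)|\zeta|-|\zeta|^2-|\mathcal R|,
\]
and it tends to zero at the horizon. Following the curve backwards, we conclude that for any constant $J>0$,
\begin{equation}
2J\im(\hat xY)-J^2>|\mathcal R|\ \text{ on the curve}\quad\Longrightarrow\quad|y-iY|<J.\label{bar}
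\end{equation}

\paragraph{The path to the cosmological horizon.} Let $\theta=0.95$, and define a curve by
\[
dv/dt=e^{i\theta}(v_c-v)\Phi,\qquad v(0)=v_1.
\]

\noindent{\bf Lemma 3.} {\it The curve tends to $v_c$ and stays in the disc $|r-r_c|\le r_c-1$. Until it first meets the real axis, it satisfies
\[
\im(dv/dt)\le0,\qquad \sqrt3/2\le\re v\le v_c+0.21,\qquad 0\le\im v\le1/2.
\]
Afterwards $|v-v_c|\le0.163$.}

\smallskip\noindent{\it Proof.} We have
\[
\frac{d}{dt}\ln(v_c-v)=-e^{i\theta}\Phi,\qquad \frac{d}{dt}\ln(r_c-r)=-\frac{e^{i\theta}G(r)}{r_cG(1)}.
\]
Also $(r_c-r)/(r_c-1)=(1-v/v_c)/z$. At $v_1$ this has modulus at most one, because $\eta<1/v_c\le1$. In the disc, $|\arg(r+r_c)|<\pi/6$. So by Lemma 1, $|r-r_c|$ decreases while $\im v>0$.

Let $\vartheta=\theta+\arg(v_c-v)+\arg\Phi$ be the direction of the curve. At $v_1$ we have $-1.07\le\arg u\le-0.698$ and $\pi/12\le\arg(1+v/v_h)\le\pi/6$. Hence $-\pi<\vartheta<0$ there. By (\ref{P2}), $\arg(v_c-v)+\arg\Phi$ strictly decreases when $v$ moves horizontally to the right in the upper half plane. So $\vartheta$ can reach neither $0$ nor $-\pi$, and $\im v$ decreases. On the segment $\re v=\sqrt3/2$, $0\le\im v\le1/2$, we have $\vartheta\ge\theta-5\pi/12-\pi/3>-\pi/2$, so the curve cannot cross it to the left. It can meet the real axis only beyond $v_c$, since $\vartheta=\theta$ on the near side.

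Next, suppose that $X=|X|e^{-i\varphi}$ obeys $d\ln X/dt=-e^{i\theta}\Psi$ with $-\pi\le\arg\Psi\le0$. Then $|X|e^{\varphi\cot\theta}$ does not increase. Apply this to $X=v_c-v$, starting where $\varphi=\pi/2$ and $|X|\le1/2$. It gives $\re(v-v_c)\le0.21$, and $|v-v_c|\le0.163$ at the first real point.

Apply it also to $X=r_c-r$ if $q\le1$, and to $X=(r_c-r)/(r_c+r)$ if $q>1$. Lemma 1 supplies the hypothesis. The curve starts in $|r|\le r_c$, and it meets $|r|=r_c$ with $\arg r\le\pi/3$. Starting from there, we find that the first real point has $r-r_c\le0.23r_c$ or $r-r_c\le0.47r_c$, respectively. In the discs about $r_c$ with these radii, $|\arg G|$ and $|\arg\Phi|$ are at most $0.5<\pi/2-\theta$. So both $|r-r_c|$ and $|v-v_c|$ decrease from then on. The logarithmic rate of decrease of $|r-r_c|$ is bounded below, so the curve tends to $v_c$. $\square$

\medskip
On the rectangle of Lemma 3, $|\Pi|^2$ increases with $\im v$ and is convex in $(\re v-(v_c-v_h)/2)^2$. So it is largest at an upper corner. With (\ref{hor}) we find
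\[
|\Pi|\le1.36,\qquad |\Pi_v|/2\le1.46
\]
on the whole curve, and $|\Pi|\le0.39$ in the final disc. Since $|1-v/v_c|\le|z|$ and $|1-z|\le1$, we also have $\eta|\Pi/z|\le\eta+1/v_h\le1.76$. Then (\ref{P1}) and (\ref{Q}) give
\[
\tfrac12|uu_v|\le(1.46+0.88)|\Pi|,\qquad |uQ_1|\le\tfrac83\cdot1.36+2\cdot1.76^2<9.9.
\]

Take $Y^2=\sigma^2-Q_0u$. Then $|\mathcal R|\le Q_0|uu_v|/(2|Y|)+|uQ_1|$, with $Q_0\le1.003K^2$. The direction is $\arg\hat x=\theta-\arg(1+v/v_h)$.

On the first arc, $0.666\le\arg\hat x\le0.95$. Also $\im(u\hat x)\le0$, because $u\hat x$ is parallel to $dv$. Hence $\im(\hat xY^2)\ge0.56K^2$. By (\ref{id}), with the sign fixed by continuity from the horizon,
\[
\im(\hat xY)\ge0.587K,\qquad |Y|\ge0.748K,\qquad |\mathcal R|\le4.28K+9.9.
\]
In the final disc, $0.86\le\arg\hat x\le1.04$ and $|u|\le0.39$. Hence $\im(\hat xY^2)\ge0.31K^2$, and
\[
\im(\hat xY)\ge0.48K,\qquad |\mathcal R|\le1.7K+9.9.
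\]
In both cases (\ref{bar}) holds with $J=7.5$ for $K\ge15$.

At $v_1$ we have $|p|\ge0.748$ and $|\arg n|\le0.23$, so $\im(\hat x\sigma p)\ge0.59K$. Also $|Y^2-\sigma^2p^2|=|(\sigma^2-Q_0)u|\le1.06K$. Therefore $|Y-\sigma p|\le0.91$. Since $|uH|\le0.41$ there, $|j(v_1)|\le8.9$.

For $0.85\le s\le1$ and $3.5\le|j|\le8.9$, inequality (\ref{j}) gives
\[
d|j|/ds\ge(18.2-1.54|j|)|j|-2.3\ge37.
\]
Since $8.9-37\cdot0.15<3.5$, this proves (\ref{end}) at $v_0$.

\paragraph{The path to the event horizon.} Reflect $v\to-v$ and $y\to-y$. Equation (\ref{ric}) keeps its form, with $N=1+cv+\nu(-v)$, and now $y=i\sigma$ at $v=v_h$. Use the spiral
\[
v=v_h-(v_h-v_0)\exp(-e^{i}t).
\]
Since $\arg(v_h-v_0)<-1$, $\im v$ decreases from $0.425$ until the real axis is reached. After that $|v-v_h|\le0.425e^{-(\pi/2)\cot1}<0.156$. On the whole spiral,
\[
|v-v_h|\le0.501,\qquad 0.69\le|v|\le1.25,\qquad -0.19\le\arg v\le\pi/6.
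\]
By (\ref{nu}), $|\nu|\le0.04$ and $|\nu_v|\le0.111$ for $|v|\le1.25$. Hence $\re N\ge0.96$, $-0.055\le\arg n\le0.115$, and
\[
|g-1|\le\frac{|N-1|}{|1+n|}+\frac{|vN_v|}{2|n|}\le0.63.
\]
Since $\re z\ge1$, we have $|Q_1|\le(m+qk)\eta|v|\le0.69$.

Let $N_1=[v,v_h]N$, so that $|N_1-c|\le0.111$. Then
\[
\frac{u}{(v_h-v)p}=n\Big(1+\frac{v_h}v\Big)+\frac{v_h^2N_1}p.
\]
This gives $|u|\le2.04$. With $N_1$ replaced by $c$, the right side has modulus at least $1.55$ and argument in $[-0.64,0.31]$. The replacement changes it by at most $0.165$. So its true argument lies in $[-0.75,0.42]$, and $\im(\hat x\sigma p)\ge0.349K$.

For $Y=\sigma p$ we have $\mathcal R=u[\delta-E_0+i\sigma(g-1)-Q_1]$, so $|\mathcal R|\le1.29K+2.1$. Thus (\ref{bar}) holds with $J=3$. Since $|uH|\le0.42$ at the end of the segment, (\ref{end}) follows.

\subsection{Matching at the photon sphere}

Let $w_\pm=\exp(-0.73Ks^2\pm\beta s)$, so that $w_\pm'=-A_\pm w_\pm$. On $[0,0.85]$ define
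\[
\chi(s)=\int_s^{0.85}\frac{w_\pm(t)}{w_\pm(s)}\big(|\delta|+\hat{\mathcal E}(t)+\kappa\bar\chi^2\big)dt,\qquad \bar\chi=\frac{2.4}K.
\]
On this interval $\hat{\mathcal E}\le0.11/K+1.61t$, and $\kappa\bar\chi^2\le0.53/K$. The integral of $w_\pm(t)/w_\pm(s)$ is at most $1.21/\sqrt K\le0.3125$. The integral of $t\,w_\pm(t)/w_\pm(s)$ is at most $(1+0.4\cdot0.3125)/(1.46K)$. Hence $\chi\le(1.15+1.25)/K=\bar\chi$.

Let $d(s)$ solve the Bernoulli equation
\[
d'=(1.46Ks-0.85-\kappa d)d,\qquad d(0.85)=3.5.
\]
The equation for $1/d$ is linear. It shows that $d$ is finite on $[0,0.85]$, with
\[
d(0)\le\frac{e^{-0.5274K+0.7225}}{1/3.5-\kappa/8.45}\le0.36K^{-3/2}.
\]
Since $0.85\ge|\beta|+2\kappa\bar\chi$, we have $(\chi+d)'\le(A_\pm-\kappa(\chi+d))(\chi+d)-|\delta|-\hat{\mathcal E}$. Comparison with (\ref{j}), starting from (\ref{end}), gives $|j|\le\bar\chi+d$. In particular $y_c(0)$ and $y_h(0)$ are finite and holomorphic in $\sigma$. Integrating $(w_\pm d)'$ also gives
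\begin{equation}
3.5\,w_\pm(0.85)+\kappa\int_0^{0.85}w_\pm(2\bar\chi d+d^2)\,ds\le d(0).\label{d}
\end{equation}

Put $W=\exp(2\int_0^vy_0\,dv/u)$. By (\ref{A}), $|W|\le w_\pm$. Integrating the first equation of (\ref{j}) gives the exact formula
\begin{equation}
\begin{gathered}
y_c(0)-y_h(0)=\delta I+T,\qquad I=\int_{-v_0}^{v_0}W\,dv,\\
T=\big[Wj\big]_{-v_0}^{v_0}+\int_{-v_0}^{v_0}W\Big(\mathcal E+\frac{j^2}u\Big)dv.
\end{gathered}\label{match}
\end{equation}
We have $w_++w_-\le2e^{-0.72Ks^2}$. For $l=0,\dots,4$, the moments $K^{(l+1)/2}\int_0^\infty s^le^{-0.72Ks^2}ds$ are at most $1.045$, $0.695$, $0.726$, $0.965$ and $1.512$. By (\ref{E}) and (\ref{d}),
\begin{align*}
\frac{K^{3/2}|T|}2&\le0.74\cdot0.726+\frac{1.27\cdot0.965+0.9\cdot0.695}{\sqrt{15}}\\
&\quad+(0.11+0.53)\,1.045+0.36<2.05.
\end{align*}

To bound $I$ from below, compare $W$ with $W_0=\exp(i\sigma v^2+2H(0)v)$, which also has modulus at most $w_\pm$. Since $|n/u-1|\le\kappa(|n-1|+|p|^2)\le0.29s+1.96s^2$,
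\[
|W-W_0|\le w_\pm\,|\ln(W/W_0)|\le w_\pm(0.17s^2+0.2Ks^3+Ks^4).
\]
The integral of the right side over $[-v_0,v_0]$ is at most $0.32K^{-1/2}$. The integral of $W_0$ over the full line has modulus $|\sqrt{\pi/\sigma}\,e^{iH(0)^2/\sigma}|\ge1.764K^{-1/2}$. The two tails contribute less than $0.001K^{-1/2}$. Thus $|I|\ge1.44K^{-1/2}$ throughout the disc (\ref{disc}).

On the boundary of the disc,
\[
|\delta I|\ge4.3K^{-3/2}>4.1K^{-3/2}>|T|.
\]
The function $\delta I$ has exactly one zero inside, and it is simple. Rouch\'e's theorem now proves Theorem 1. $\square$

\subsection{Higher orders and consequences}

Put $H_0=B$ and $E^{(0)}=E$, and define recursively
\[
H_{l+1}=\frac{E^{(l)}(0)-E^{(l)}}{2p},\qquad E^{(l)}=(uH_l)_v+u\sum_{i=0}^lH_iH_{l-i}\quad(l\ge1).
\]

\noindent{\bf Theorem 2.} {\it For each integer $P\ge0$, the frequency of Theorem 1 satisfies
\[
\delta_P:=\sigma^2+i\sigma-Q_0+\sum_{l=0}^P\frac{E^{(l)}(0)}{(i\sigma)^l}=O(K^{-P-1}),
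\]
with a constant that depends only on $P$.}

\smallskip\noindent{\it Proof.} On $|v|\le1.25$ the functions $N$, $1/N$ and $Q_1$ are bounded uniformly in the parameters. By Cauchy's estimates, so are $H_l$ and $E^{(l)}$ on $|v|\le1$. Since $\delta_P=\delta+O(1/K)=O(1/K)$, it suffices to treat large $K$.

Replace $H$ by $\sum_{l\le P+1}H_l(i\sigma)^{-l}$. The residual becomes $u(\delta_P+O(K^{-P-1}))$, and $H$ changes by $O(1/K)$. For large $K$, the bounds (\ref{A}), (\ref{end}) and $|I|\ge1.44K^{-1/2}$ therefore persist with slightly altered constants. The comparison argument now works with $\bar\chi=O(K^{-1/2}(|\delta_P|+K^{-P-1}))$. The left side of (\ref{match}) vanishes at the QNM, so
\[
|\delta_P|=O\big(K^{-P-1}+|\delta_P|^2/K+K^{1/2}e^{-K/2}\big).
\]
The quadratic term can be absorbed into the left side. $\square$

\medskip
Solving for $\sigma$ gives the eikonal series to any order, with remainders that are uniform over the whole family. Theorem 1 has the following explicit consequences for $L\ge15$.

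\medskip
1. {\it Error of the shadow formula.} The centre of (\ref{disc}) has real part $\sqrt{(L+1/2)^2+\Delta}/R_{sh}$, where $\Delta=\mathcal Nb-1/4\in[-1/2,\,7/108]$. Hence
\begin{equation}
\Big|R_{sh}\re\omega-\Big(L+\frac12\Big)\Big|\le\frac1{4L}+\frac3{2L(L+1)},\qquad \Big|\im\omega+\frac\lambda2\Big|\le\frac{3\lambda}{2L(L+1)}.\label{cor}
\end{equation}
So $\omega$ determines $R_{sh}$ within $0.15\%$ and $\lambda$ within $1.3\%$, without knowledge of $M$, $\varepsilon^2$, $\rho_0$ or $\omega_0$. The constant $1/4$ is optimal, because $\Delta\to-1/2$ when $\omega_0=-1$, $\varepsilon=0$ and $\tau\to1$.

\smallskip
2. {\it Sign of the deviation.} If $L|\Delta|>3\mathcal N^{3/2}$, then $\re\omega-(L+1/2)/R_{sh}$ has the sign of $\Delta$. For $M=1$, $\omega_0=-2/3$ and $\varepsilon^2=0.1$, the closed formula gives $\Delta\approx-0.145$ at $\rho_0=0.1$ and $\Delta\approx0.017$ at $\rho_0=0.01$. This agrees with the change of sign between Tables 1 and 4 of \cite{YCG}. In the first case, at $L=15$, the disc has centre $1.749303-0.047701i$ and radius $4.3\times10^{-4}$. The WKB value $1.7493032-0.0477151i$ reported in \cite{YCG} lies inside it. The uncorrected shadow value, with real part $1.7498314$, lies outside.

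\smallskip
3. {\it Dependence on the parameters.} Increase $\rho_0$ or $\varepsilon^2$ at fixed $M$ and $\omega_0$, and mark the new quantities with primes. Section 2.2 gives $R_{sh}'>R_{sh}$ and $\lambda'<\lambda$. By (\ref{cor}), the exact frequencies satisfy $\re\omega'<\re\omega$ and $|\im\omega'|<|\im\omega|$ as soon as
\[
L^2\ge\max\Big\{0.35\,\frac{R_{sh}'+R_{sh}}{R_{sh}'-R_{sh}},\ 3\,\frac{\lambda+\lambda'}{\lambda-\lambda'}\Big\}.
\]
This proves, in an explicit range of $L$, the trends observed in \cite{YCG}.

\section{Conclusions}

We have shown that the shadow radius and the Lyapunov exponent, with one closed-form correction, locate a scalar QNM to within $3\lambda/(2K^2)$ for every $L\ge15$. The bound holds for all nonextremal black holes of the family, and the higher order corrections are uniform as well. The correspondence that was tested numerically in \cite{YCG} is therefore a theorem at finite $L$, with a known error.

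The result concerns the $n=0$ mode of the photon sphere family. It does not cover overtones, nor the more slowly decaying modes that a cosmological horizon can support \cite{Ko}. The threshold $K\ge15$ comes from our estimates. The tables of \cite{YCG} suggest that a similar bound holds down to $L=1$, but we have not proved this.

\begin{thebibliography}{99}\small
\bibitem{KZ} R. A. Konoplya and A. Zhidenko, Rev. Mod. Phys. {\bf 83} (2011) 793.
\bibitem{Le} E. W. Leaver, Proc. Roy. Soc. Lond. {\bf A 402} (1985) 285.
\bibitem{WKB} B. F. Schutz and C. M. Will, Astrophys. J. {\bf 291} (1985) L33; S. Iyer and C. M. Will, Phys. Rev. {\bf D 35} (1987) 3621; R. A. Konoplya, Phys. Rev. {\bf D 68} (2003) 024018.
\bibitem{Ca} V. Cardoso, A. S. Miranda, E. Berti, H. Witek and V. T. Zanchin, Phys. Rev. {\bf D 79} (2009) 064016.
\bibitem{Sh} I. Zh. Stefanov, S. S. Yazadjiev and G. G. Gyulchev, Phys. Rev. Lett. {\bf 104} (2010) 251103; K. Jusufi, Phys. Rev. {\bf D 101} (2020) 084055; B. Cuadros-Melgar, R. D. B. Fontana and J. de Oliveira, Phys. Lett. {\bf B 811} (2020) 135966.
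\bibitem{YCG} C. Yu, D. Chen and C. Gao, \emph{Quasinormal modes and the correspondence with shadow in black holes with a deficit solid angle and quintessence-like matter}, arXiv:2207.06796.
\bibitem{BV} M. Barriola and A. Vilenkin, Phys. Rev. Lett. {\bf 63} (1989) 341.
\bibitem{Ki} V. V. Kiselev, Class. Quant. Grav. {\bf 20} (2003) 1187.
\bibitem{DO} S. R. Dolan and A. C. Ottewill, \emph{On an expansion method for black hole quasinormal modes and Regge poles}, arXiv:0908.0329.
\bibitem{KZ2} R. A. Konoplya and A. Zhidenko, \emph{Analytic expressions for quasinormal modes and grey-body factors in the eikonal limit and beyond}, arXiv:2309.02560.
\bibitem{Gh} R. Ghosh, D. Pere\~niguez, J. Redondo-Yuste and E. Berti, \emph{Accurate black hole quasinormal modes, Regge poles, and greybody factors from light ring ladder symmetry}, arXiv:2609.25228.
\bibitem{SZ} A. S\'a Barreto and M. Zworski, Math. Res. Lett. {\bf 4} (1997) 103.
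\bibitem{Ia} A. Iantchenko, \emph{Quasi-normal modes for de Sitter--Reissner--Nordstr\"om black holes}, arXiv:1407.3654.
\bibitem{HZ} M. Hitrik and M. Zworski, \emph{Overdamped QNM for Schwarzschild black holes}, arXiv:2406.15924.
\bibitem{BDS} D. Batic, D. Dutykh and A. G. M. Schmidt, \emph{A confluent Heun connection formula for isolating scalar quasinormal frequencies in Schwarzschild spacetime}, arXiv:2612.10931.
\bibitem{FS} F. Finster and J. Smoller, \emph{Error estimates for approximate solutions of the Riccati equation with real or complex potentials}, arXiv:0807.4406.
\bibitem{Ol} F. W. J. Olver, \emph{Asymptotics and Special Functions}, Academic Press (1974).
\bibitem{Ko} R. A. Konoplya, \emph{Further clarification on quasinormal modes/circular null geodesics correspondence}, Phys. Lett. {\bf B 838} (2023) 137674.
\end{thebibliography}
\end{document}
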